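\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbA{\mathbb{A}}
\def\bbF{\mathbb{F}}
\def\id{\mathrm{id}}
\def\Loc{\mathbf{Loc}}
\def\Alg{\mathbf{Alg}}
\def\CC{\mathbf{C}}
\def\RC{\mathbf{RC}}
\def\tPFA{\mathbf{tPFA}}
\def\AQFT{\mathbf{AQFT}}
\def\AAA{\mathfrak{A}}
\def\FFF{\mathfrak{F}}
\def\GGG{\mathfrak{G}}
\def\addc{\mathrm{add},c}
\newcommand\und[1]{\underline{#1}}

\title{A short proof of the equivalence between time-orderable\\
prefactorization algebras and algebraic quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

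\begin{document}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the theorem of Benini, Perin and Schenkel
which identifies Cauchy constant additive algebraic quantum field theories with
Cauchy constant additive time-orderable prefactorization algebras. The main step is a
causal factorization formula, obtained from a single zig-zag of inclusions of open subsets.
No Cauchy surface has to be extended and no reduction to relatively compact regions
is needed. As a consequence, the equivalence holds without the additivity hypothesis
and for every symmetric monoidal target category.
\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
The observables of a quantum field theory on globally hyperbolic Lorentzian manifolds
can be organized in two ways. An algebraic quantum field theory $\AAA$ \cite{BFV}
multiplies any two observables on the same spacetime. A time-orderable prefactorization
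algebra $\FFF$ \cite{BPS}, which is a Lorentzian version of a concept due to Costello and
Gwilliam \cite{CG}, multiplies only observables whose localization regions can be ordered
in time. Gwilliam and Rejzner \cite{GR} observed for free fields that the time-slice
axiom, also called Cauchy constancy, allows one to recover the first kind of product from
the second. Benini, Perin and Schenkel \cite[Theorem 5.1]{BPS} proved the
model-independent statement: there is an isomorphism of categories
$\tPFA^{\addc}\cong\AQFT^{\addc}$ between the theories that are Cauchy constant
and additive, where additivity means that a theory is the colimit of its values on
relatively compact regions.

In this paper we give a simpler proof of this theorem, see Theorem \ref{theo:equivalence}.
The two functors are those of \cite{BPS}. In particular, the multiplication $\mu_N$ on
$\FFF(N)$ is defined by moving one factor to the future and the other to the past
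of a Cauchy surface of $N$. Our main step is to show directly that
\begin{equation}\label{eqn:intro}
\FFF(f_1,\dots,f_n)\,=\,\mu_N\,\big(\FFF(f_1,\dots,f_k)\otimes\FFF(f_{k+1},\dots,f_n)\big)
\end{equation}
for \emph{every} time-ordered tuple of embeddings into $N$. This has the form of the
causal factorization axiom of perturbation theory \cite{EG}, and each of the remaining
properties of $\mu_N$ follows in a line or two. Our argument compares to the existing
ones as follows: (1)~In \cite{BPS}, naturality of $\mu_N$, Einstein causality and the
comparison of time-ordered products each require a reduction to relatively compact
regions by additivity, followed by the construction of adapted Cauchy surfaces
from the extension theorem of Bernal and S\'anchez \cite[Theorem 3.8]{BS}. We need neither
step. Our only non-elementary geometric input is that causally convex open subsets
are again globally hyperbolic, which is already required to state the theorem.
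(2)~The later proof by Benini, Carmona, Grant-Stuart and Schenkel \cite{BCGS} replaces
additivity by a restriction to morphisms that are Cauchy or relatively compact, so that
Cauchy surfaces can be extended. It then reduces the problem to individual spacetimes,
where it adapts the arguments of \cite{BPS}. We keep all morphisms and need no such reduction.
(3)~Both papers introduce their extra hypothesis in order to secure naturality of $\mu_N$.
Our proof shows that naturality is automatic on the usual spacetime category, hence
we obtain the stronger statement $\tPFA^c\cong\AQFT^c$. We make no claim about theories
that are defined only on the smaller category of \cite{BCGS}, nor about the
$\infty$-categorical equivalence problem discussed in \cite{BCGS,ACP}.

The paper is organized as follows. Section \ref{sec:prel} collects the definitions and the
textbook facts that we use. No result of \cite{BPS} or \cite{BCGS} is assumed.
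Section \ref{sec:toAQFT} contains the new argument. Its geometric core is Lemma
\ref{lem:shrink}: after passing to a Cauchy subregion, every future set leaves room
for a Cauchy surface of the whole spacetime in its complement. From this we deduce
\eqref{eqn:intro} and obtain the functor $\bbA:\tPFA^c\to\AQFT^c$. In Section
\ref{sec:toPFA} we construct, following \cite{BPS}, the functor $\bbF$ in the opposite
direction. In Section \ref{sec:equivalence} we show that the two functors are mutually
inverse and that they preserve additivity.

\section{\label{sec:prel}Preliminaries}
\subsection{Lorentzian geometry}
Manifolds are non-empty and, as in \cite{BPS}, not required to be connected.
(Admitting the empty manifold would not affect the arguments.) Causal curves are piecewise
smooth and future directed, and \emph{inextensible} means without endpoints.
Let $M$ be a time-oriented Lorentzian manifold. We write $I^\pm_M(S)$ and
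$J^\pm_M(S)\supseteq S$ for the chronological and the causal future/past of $S\subseteq M$.
A \emph{Cauchy surface} is a subset that each inextensible time-like curve meets
exactly once, and $M$ is \emph{globally hyperbolic} if it has one.

A \emph{region} is a non-empty open subset $U\subseteq M$ that is causally convex, i.e.\
$J^+_M(U)\cap J^-_M(U)\subseteq U$. It is called \emph{Cauchy} in $M$ if it contains a Cauchy surface
of $M$. A \emph{future set} is a non-empty open subset $A$ with $J^+_M(A)=A$, and
\emph{past sets} are defined dually. Future sets and past sets are regions.
We use three standard facts, see \cite[Chapter 14]{ONeill} for the first two and
\cite{Geroch} or \cite[Theorem 1.3.10]{BGP}, applied to each component, for the third.
\begin{itemize}
\item[(L1)] For $S\neq\emptyset$, the subset $I^+_M(S)$ is a future set and $I^-_M(S)$ is a past set.
Both contain $S$ if $S$ is open.
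\item[(L2)] If $\Sigma$ is a Cauchy surface, then $\Sigma$, $I^+_M(\Sigma)$ and $I^-_M(\Sigma)$
are pairwise disjoint.
\item[(L3)] $M$ is globally hyperbolic if and only if it is strongly causal and
$J^+_M(x)\cap J^-_M(y)$ is compact for all $x,y\in M$.
\end{itemize}
The two conditions in (L3) are inherited by regions. Hence every region of a globally
hyperbolic manifold has a Cauchy surface of its own.

\begin{lem}\label{lem:Cauchy}
Let $M$ be globally hyperbolic, $U\subseteq M$ a region and $S$ a Cauchy surface of $U$.
Every inextensible time-like curve in $M$ that meets $U$ meets $S$ exactly once.
In particular, $U$ is Cauchy in $M$ if and only if all inextensible time-like curves in $M$ meet $U$.
\end{lem}
\begin{proof}
If $\gamma$ is such a curve, then $\gamma^{-1}(U)$ is an open interval by causal convexity.
Because $\gamma$ has no endpoints, an endpoint in $U$ of the restriction of $\gamma$ to this interval
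would be of the form $\gamma(t)$ for a boundary point $t$ of the interval. This is impossible since
$t\notin\gamma^{-1}(U)$. So the restriction is inextensible in $U$ and meets $S$ exactly once.
\end{proof}

\begin{defi}
The category $\Loc$ has as objects the oriented and time-oriented globally hyperbolic
Lorentzian manifolds. Its morphisms are the isometric embeddings that preserve both orientations
and whose image is a region. We write $\iota_U^M:U\to M$ for the inclusion of a region.
\begin{itemize}
\item[(a)] A morphism $f:M\to N$ is \emph{Cauchy} if $f(M)$ is Cauchy in $N$.
\item[(b)] A tuple $\und{f}=(f_1,\dots,f_n)$ of morphisms $f_i:M_i\to N$, with $n\geq 0$, is
\emph{time-ordered} if $J^+_N(f_i(M_i))\cap f_j(M_j)=\emptyset$ for all $i<j$. It is
\emph{time-orderable} if $\und{f}\rho:=(f_{\rho(1)},\dots,f_{\rho(n)})$ is time-ordered for some
permutation $\rho$.
\item[(c)] Two morphisms $f_1,f_2$ to $N$ are \emph{causally disjoint} if both $(f_1,f_2)$ and
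$(f_2,f_1)$ are time-ordered.
\end{itemize}
\end{defi}

Given $\und{f}$ and tuples $\und{g}_i=(g_{i1},\dots,g_{ik_i})$ with targets $M_i$, we set
$\und{f}(\und{g}_1,\dots,\und{g}_n):=(f_1g_{11},\dots,f_ng_{nk_n})$. This composite is time-ordered if
$\und{f}$ and all $\und{g}_i$ are. Indeed, for entries in different blocks the condition follows from the one for
$\und{f}$. For two entries in the $i$-th block it follows from the one for $\und{g}_i$, because
a causal curve between their images stays in $f_i(M_i)$. Permuting the blocks and the entries within
each block, we see that composites of time-orderable tuples are time-orderable.

For each $M\in\Loc$ we fix a Cauchy surface $\Sigma_M$ and denote by
\begin{equation}\label{eqn:pq}
p_M: M_+:=I^+_M(\Sigma_M)\longrightarrow M\quad,\qquad q_M: M_-:=I^-_M(\Sigma_M)\longrightarrow M
\end{equation}
the inclusions. Both are Cauchy by Lemma \ref{lem:Cauchy}, and $(p_M,q_M)$ is
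time-ordered by (L1) and (L2).

\subsection{Time-orderable prefactorization algebras}
Let $(\CC,\otimes,I,\tau)$ be a symmetric monoidal category. We suppress associators and unitors,
and write $\tau_\sigma:\bigotimes_iX_i\to\bigotimes_iX_{\sigma(i)}$ for the symmetry
associated with a permutation $\sigma$.

\begin{defi}
A \emph{time-orderable prefactorization algebra} $\FFF$ consists of objects $\FFF(M)\in\CC$, for $M\in\Loc$,
and morphisms $\FFF(\und{f}):\bigotimes_i\FFF(M_i)\to\FFF(N)$, for time-orderable tuples $\und{f}$,
subject to $\FFF(\id_M)=\id$ and to the composition and equivariance axioms
\begin{equation}\label{eqn:axioms}
\FFF\big(\und{f}(\und{g}_1,\dots,\und{g}_n)\big)=\FFF(\und{f})\,
\big(\FFF(\und{g}_1)\otimes\cdots\otimes\FFF(\und{g}_n)\big)\quad,\qquad
\FFF(\und{f})=\FFF(\und{f}\sigma)\,\tau_\sigma\quad.
\end{equation}
Its value on the empty tuple with target $N$ is denoted by $\eta_N:I\to\FFF(N)$.
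A morphism $\zeta:\FFF\to\GGG$ is a family $\zeta_M:\FFF(M)\to\GGG(M)$ with
$\zeta_N\,\FFF(\und{f})=\GGG(\und{f})\,\bigotimes_i\zeta_{M_i}$ for all time-orderable $\und{f}$.
The resulting category is denoted by $\tPFA$.
\end{defi}

\subsection{Algebraic quantum field theories}
Let $\Alg$ be the category of associative and unital algebras in $\CC$.
If an object $X$ carries a multiplication $\mu:X\otimes X\to X$, we abbreviate
$a\cdot b:=\mu\,(a\otimes b)$ for morphisms $a,b$ with target $X$.

\begin{defi}
An \emph{algebraic quantum field theory} is a functor $\AAA:\Loc\to\Alg$ that satisfies Einstein causality, i.e.\
$\AAA(f_1)\cdot\AAA(f_2)=\big(\AAA(f_2)\cdot\AAA(f_1)\big)\,\tau$ for all causally disjoint $f_1,f_2$.
With natural transformations as morphisms, these form the category $\AQFT$.
\end{defi}

\begin{defi}
A theory of either kind is \emph{Cauchy constant} if it sends Cauchy morphisms to isomorphisms.
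For $\CC$ cocomplete and closed, it is \emph{additive} if, for each $M\in\Loc$, the canonical morphism
from its colimit over the poset $\RC_M$ of relatively compact regions of $M$ to its value on $M$ is invertible.
The colimit is taken in $\CC$ for $\tPFA$ and in $\Alg$ for $\AQFT$. The superscripts $c$ and $\mathrm{add}$
indicate the corresponding full subcategories.
\end{defi}

\section{\label{sec:toAQFT}From tPFA to AQFT}
Throughout this section $\FFF\in\tPFA^c$ is a Cauchy constant time-orderable prefactorization algebra.
Following \cite{BPS}, we define for each $N\in\Loc$ a multiplication $\mu_N$ by the commutative diagram
\begin{equation}\label{eqn:mu}
\begin{gathered}
\xymatrix@C=5em{
\FFF(N_+)\otimes\FFF(N_-)\ar[d]_-{\FFF(p_N)\otimes\FFF(q_N)}^-{\cong}\ar[dr]^-{~~\FFF(p_N,q_N)}&\\
\FFF(N)\otimes\FFF(N)\ar[r]_-{\mu_N}&\FFF(N)
}
\end{gathered}
\end{equation}
In other words, $\mu_N$ is the unique multiplication for which $\FFF(p_N,q_N)=\FFF(p_N)\cdot\FFF(q_N)$.

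\subsection{Causal factorization}
The goal of this subsection is to extend this identity from $(p_N,q_N)$ to all time-ordered tuples.
We begin with the geometric input.

\begin{lem}\label{lem:shrink}
Let $N\in\Loc$ and let $A\subseteq N$ be a future set. There exist a future set $A'\subseteq A$ and a
past set $B\subseteq N\setminus A'$ such that $A'$ is Cauchy in $A$, $B$ is Cauchy in $N$, and
$B$ contains every open subset that is disjoint from $A$.
\end{lem}
\begin{proof}
Choose a Cauchy surface $S$ of the region $A$ and set
\begin{equation}
A':=I^+_N(S)=I^+_A(S)\quad,\qquad B:=I^-_N(N\setminus A')\quad.
\end{equation}
Then $A'$ is Cauchy in $A$ by Lemma \ref{lem:Cauchy}. As $A'$ is a future set, it is disjoint from $B$.
An open subset that is disjoint from $A$ lies in $N\setminus A'$, and hence in $B$ by (L1).

Now let $\gamma$ be an inextensible time-like curve in $N$. Either $\gamma$ misses $A$, or by Lemma
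\ref{lem:Cauchy} it meets $S$, which is disjoint from $A'$ by (L2). In both cases $\gamma$ passes through
a point of $N\setminus A'$, and its earlier points lie in $B$. Hence $B$ is Cauchy in $N$
by Lemma \ref{lem:Cauchy}.
\end{proof}

The main result of this section is the following formula.
\begin{propo}\label{propo:factorization}
For every time-ordered tuple $(f_1,\dots,f_n)$ with target $N$ and every $0<k<n$,
\begin{equation}\label{eqn:factorization}
\FFF(f_1,\dots,f_n)\,=\,\FFF(f_1,\dots,f_k)\cdot\FFF(f_{k+1},\dots,f_n)\quad.
\end{equation}
\end{propo}
\begin{proof}
Consider pairs $(X,Y)$ consisting of a future set $X\subseteq N$ and a past set $Y\subseteq N$
that are disjoint. Their inclusions into $N$ form a time-ordered pair, and we call $(X,Y)$ \emph{good} if
$\FFF(\iota_X^N,\iota_Y^N)=\FFF(\iota_X^N)\cdot\FFF(\iota_Y^N)$.
If $X'\subseteq X$ and $Y'\subseteq Y$, then by the composition axiom the equation for $(X',Y')$
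is the equation for $(X,Y)$ precomposed with $\FFF(\iota_{X'}^X)\otimes\FFF(\iota_{Y'}^Y)$.
So goodness always passes to smaller pairs, and it passes to a larger pair whenever $\FFF$ sends the two
inclusions to isomorphisms.

We claim that every pair $(A,V)$ of this kind is good. Take $A'$ and $B$ from Lemma \ref{lem:shrink},
so that $V\subseteq B$. Each inextensible time-like curve meets the past sets $B$ and $N_-$,
hence at sufficiently early times it lies in both. Thus $C:=B\cap N_-$ is a past set that is Cauchy in $N$.
It is disjoint from $N_+$ and from $A'$, so we have a zig-zag of pairs
\begin{equation}\label{eqn:zigzag}
(N_+,N_-)\supseteq(N_+,C)\subseteq(N_+\cup A',C)\supseteq(A',C)\subseteq(A',B)\supseteq(A',V)\subseteq(A,V)\quad.
\end{equation}
The three enlargements are $N_+\subseteq N_+\cup A'$, $C\subseteq B$ and $A'\subseteq A$.
The first two are inclusions between regions that are Cauchy in $N$, so $\FFF$ inverts them by the
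two-out-of-three property of isomorphisms. The third is a Cauchy morphism, so $\FFF$ inverts it too.
Since $(N_+,N_-)$ is good by \eqref{eqn:mu}, reading \eqref{eqn:zigzag} from left to right proves the claim.

We apply the claim to
\begin{equation}
A:=I^+_N\Big(\bigcup_{i\leq k}f_i(M_i)\Big)\quad,\qquad V:=I^-_N\Big(\bigcup_{j>k}f_j(M_j)\Big)\quad,
\end{equation}
which are disjoint because $\und{f}$ is time-ordered. By (L1), the tuples $(f_1,\dots,f_k)$ and
$(f_{k+1},\dots,f_n)$ corestrict to time-ordered tuples $\und{g}$ with target $A$ and $\und{h}$ with target $V$.
Precomposing $\FFF(\iota_A^N,\iota_V^N)=\FFF(\iota_A^N)\cdot\FFF(\iota_V^N)$ with
$\FFF(\und{g})\otimes\FFF(\und{h})$ gives \eqref{eqn:factorization}.
\end{proof}

\begin{rem}
If $(U_+,U_-)$ is any time-ordered pair of Cauchy regions of $N$, then \eqref{eqn:factorization} shows that
it may replace $(N_+,N_-)$ in \eqref{eqn:mu}. Hence $\mu_N$ does not depend on $\Sigma_N$ and it agrees with
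the multiplication in \cite[Eq.~(3.1)]{BPS}. There, independence of choices is proven by a zig-zag
between pairs of Cauchy regions \cite[Lemma 3.2]{BPS}, and the first three steps of \eqref{eqn:zigzag} are a
variant of that idea. Lemma \ref{lem:shrink} is what allows us to reach arbitrary pairs.
\end{rem}

\begin{rem}
The obstacle identified in \cite[Remark 3.6]{BPS} is that a Cauchy surface of a region $M\subseteq N$
need not extend to one of $N$. In null coordinates on $2$-dimensional Minkowski spacetime, an example is
$N=(0,2)^2$, $M=(1,2)^2$ and $\Sigma_M=\{u+v=3\}$. The pair $(M_+,M_-)$ is nevertheless contained in
$(\{u+v>3\},\{u+v<3\})$, whose second entry is Cauchy in $N$. The zig-zag \eqref{eqn:zigzag} only needs a Cauchy surface
of $N$ on one side, and Lemma \ref{lem:shrink} says that this can always be arranged.
\end{rem}

\subsection{Algebraic quantum field theory axioms}
The rest of the construction involves no further geometry.

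\begin{theo}\label{theo:A}
Setting $\bbA[\FFF](N):=(\FFF(N),\mu_N,\eta_N)$, $\bbA[\FFF](f):=\FFF(f)$ and $\bbA[\zeta]_N:=\zeta_N$
defines a functor $\bbA:\tPFA^c\to\AQFT^c$.
\end{theo}
\begin{proof}
\emph{Associativity:} The triple $(f_1,f_2,f_3):=(p_N\,p_{N_+},\,p_N\,q_{N_+},\,q_N)$ is time-ordered,
being a composite of time-ordered tuples, and each $\FFF(f_i)$ is invertible. By \eqref{eqn:factorization},
\begin{equation}
\big(\FFF(f_1)\cdot\FFF(f_2)\big)\cdot\FFF(f_3)=\FFF(f_1,f_2,f_3)=\FFF(f_1)\cdot\big(\FFF(f_2)\cdot\FFF(f_3)\big)\quad,
\end{equation}
and we cancel the isomorphism $\FFF(f_1)\otimes\FFF(f_2)\otimes\FFF(f_3)$.

\emph{Unitality:} Composing with empty tuples shows that $\FFF(f)\,\eta_M=\eta_N$ for every $f:M\to N$, and that
$\FFF(p_N)=\FFF(p_N,q_N)\,(\id\otimes\eta_{N_-})=\FFF(p_N)\cdot\eta_N$. In the same way
$\FFF(q_N)=\eta_N\cdot\FFF(q_N)$. Cancelling $\FFF(p_N)$ and $\FFF(q_N)$ gives the two unit laws.

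\emph{Naturality:} For every $f:M\to N$ the pair $(f p_M,f q_M)$ is time-ordered, so \eqref{eqn:factorization} gives
\begin{equation}
\FFF(f)\,\big(\FFF(p_M)\cdot\FFF(q_M)\big)=\FFF(fp_M,fq_M)=\big(\FFF(f)\,\FFF(p_M)\big)\cdot\big(\FFF(f)\,\FFF(q_M)\big)\quad.
\end{equation}
Cancelling $\FFF(p_M)\otimes\FFF(q_M)$ leaves $\FFF(f)\,\mu_M=\mu_N\,(\FFF(f)\otimes\FFF(f))$.
Thus $\bbA[\FFF]$ is a functor to $\Alg$. It is Cauchy constant because an algebra morphism that is invertible
in $\CC$ is invertible in $\Alg$.

\emph{Einstein causality:} If $f_1$ and $f_2$ are causally disjoint, then \eqref{eqn:factorization} applies to both
orders. Together with equivariance it yields
\begin{equation}
\FFF(f_1)\cdot\FFF(f_2)=\FFF(f_1,f_2)=\FFF(f_2,f_1)\,\tau=\big(\FFF(f_2)\cdot\FFF(f_1)\big)\,\tau\quad.
\end{equation}

\emph{Morphisms:} A morphism $\zeta:\FFF\to\GGG$ preserves the units, is natural on $\Loc$, and intertwines the two arrows
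that define $\mu_N$ in \eqref{eqn:mu}. Hence its components are algebra morphisms and it is a morphism in $\AQFT$.
\end{proof}

\section{\label{sec:toPFA}From AQFT to tPFA}
The construction in this section is that of \cite[Section 4]{BPS}, and we include the proofs to keep
the paper self-contained. Let $\AAA\in\AQFT$. For a tuple $\und{f}$ with target $N$ we write
$\pi(\und{f}):=\AAA(f_1)\cdot\ldots\cdot\AAA(f_n)$, which for $n=0$ means the unit of $\AAA(N)$.
We set $\bbF[\AAA](M):=\AAA(M)$ and
\begin{equation}\label{eqn:F}
\bbF[\AAA](\und{f}):=\pi(\und{f}\rho)\,\tau_\rho\quad,
\end{equation}
where $\und{f}$ is time-orderable and $\rho$ is a permutation such that $\und{f}\rho$ is time-ordered.

\begin{lem}\label{lem:independence}
The morphism \eqref{eqn:F} is the same for all such $\rho$.
\end{lem}
\begin{proof}
After relabelling, we must show that $\pi(\und{f})=\pi(\und{f}\rho)\,\tau_\rho$ if both $\und{f}$ and $\und{f}\rho$
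are time-ordered. This is trivial for $n\leq 1$. Otherwise let $k=\rho(1)$. Each $f_i$ with $i<k$ precedes $f_k$ in
$\und{f}$ and follows it in $\und{f}\rho$, so the two are causally disjoint. By Einstein causality we can
move the factor $\AAA(f_k)$ to the front of $\pi(\und{f})$. Deleting $f_k$ from $\und{f}$ and $\und{f}\rho$ leaves two
time-ordered tuples, and we conclude by induction on $n$.
\end{proof}

\begin{theo}\label{theo:F}
Formula \eqref{eqn:F} and $\bbF[\kappa]_M:=\kappa_M$ define a functor $\bbF:\AQFT\to\tPFA$,
which restricts to $\bbF:\AQFT^c\to\tPFA^c$.
\end{theo}
\begin{proof}
In arity one we have $\bbF[\AAA](f)=\AAA(f)$, which gives the identity axiom and the statement about Cauchy constancy.
Equivariance holds because, by Lemma \ref{lem:independence}, $\und{f}$ and $\und{f}\sigma$ can be evaluated on the same
time-ordered rearrangement. By equivariance, it suffices to check the composition axiom for time-ordered
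$\und{f}$ and $\und{g}_1,\dots,\und{g}_n$. Their composite is then time-ordered, and the axiom reads
\begin{equation}
\pi\big(\und{f}(\und{g}_1,\dots,\und{g}_n)\big)=
\big(\AAA(f_1)\,\pi(\und{g}_1)\big)\cdot\ldots\cdot\big(\AAA(f_n)\,\pi(\und{g}_n)\big)\quad.
\end{equation}
This holds since $\AAA(N)$ is associative and unital and each $\AAA(f_i)$ is an algebra morphism.
Finally, a natural transformation $\kappa$ of $\Alg$-valued functors intertwines the products $\pi(\und{f})$,
so it is a morphism in $\tPFA$.
\end{proof}

\section{\label{sec:equivalence}Equivalence theorem}
We can now prove the main result. Its second part is \cite[Theorem 5.1]{BPS}.

\begin{theo}\label{theo:equivalence}
\begin{itemize}
\item[(a)] For every symmetric monoidal category $\CC$, the functors $\bbA:\tPFA^c\to\AQFT^c$ and
$\bbF:\AQFT^c\to\tPFA^c$ are mutually inverse isomorphisms of categories.
\item[(b)] If $\CC$ is cocomplete and closed, they restrict to mutually inverse isomorphisms between
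$\tPFA^{\addc}$ and $\AQFT^{\addc}$.
\end{itemize}
\end{theo}
\begin{proof}
(a): Neither functor changes the underlying functor $\Loc\to\CC$, the units, or the components of morphisms.
It remains to compare the products. For $\AAA\in\AQFT^c$, we have $\bbF[\AAA](p_N,q_N)=\AAA(p_N)\cdot\AAA(q_N)$.
So the given multiplication of $\AAA(N)$ makes the diagram \eqref{eqn:mu} for $\bbF[\AAA]$ commute, and
$\bbA[\bbF[\AAA]]=\AAA$. For $\FFF\in\tPFA^c$ and a time-ordered tuple $\und{f}$ with $n\geq 2$,
repeated use of \eqref{eqn:factorization} gives
\begin{equation}
\FFF(\und{f})=\FFF(f_1)\cdot\ldots\cdot\FFF(f_n)=\bbF[\bbA[\FFF]](\und{f})\quad.
\end{equation}
Equivariance extends this equality to time-orderable tuples, so $\bbF[\bbA[\FFF]]=\FFF$.

(b): We first check that $\RC_M$ is directed. Let $W\subseteq M$ be non-empty, open and relatively compact.
Then $I^+_M(W)\cap I^-_M(W)$ is a region containing $W$. Cover $\overline{W}$ by finitely many sets $I^+_M(x_i)$,
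and also by finitely many sets $I^-_M(y_j)$. The region then lies in $\bigcup_{i,j}J^+_M(x_i)\cap J^-_M(y_j)$,
which is compact by (L3), so it belongs to $\RC_M$. Thus $\RC_M$ is non-empty, and taking $W=U_1\cup U_2$
gives an upper bound for any $U_1,U_2\in\RC_M$.

Since $\otimes$ preserves colimits in each variable, the forgetful functor $\Alg\to\CC$ creates directed colimits,
see e.g.\ \cite[Proposition 1.3.6]{Fresse}. For both kinds of theories, additivity is therefore the same condition on the
underlying functor $\Loc\to\CC$, and this functor is left unchanged by $\bbA$ and $\bbF$.
\end{proof}

\end{document}
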